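# A short proof of the Głąb–Kaufmann–Pellegrini theorem on nowhere $L^q$ functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Głąb, Kaufmann and Pellegrini found isometric copies of $\ell_p$, dense subspaces and free algebras inside sets of nowhere $L^q$ functions. We derive all five parts of their theorem from one observation: on disjoint sets of measure at most $2^{-k^2}$, the $L^p$-normalized indicators have $L^q$ norms that outgrow every geometric sequence, for every $q>p$. The proof needs no regularity of the measure. We also show that the dense-lineability part is false without a size restriction used tacitly in the original proof, and we prove that part in exactly the cases where it is true.

## 1. Introduction

Throughout, $0<p<\infty$, and $\mu$ is a positive Borel measure on a nonempty topological space $X$ with a countable *$\pi$-base* $(U_n)_{n\ge1}$. This means that the $U_n$ are nonempty open sets and every nonempty open set contains one of them. Subsets of $X$ are Borel, functions are real-valued, $\mathbb N=\{1,2,\dots\}$, and $\mathfrak c=|\mathbb R|$.

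The measure $\mu$

- has *full support* if nonempty open sets have positive measure;
- is *atomless* if every $A$ with $\mu(A)>0$ contains a set $A'$ with $0<\mu(A')<\mu(A)$;
- is *semifinite* if every set of infinite measure contains a set of finite positive measure.

Atomless measures and $\sigma$-finite measures are semifinite.

A function $f$ is *nowhere $L^q$* if $\|f1_U\|_q=\infty$ for every nonempty open $U$. Put
$$S_p=\{f\in L^p: f\text{ is nowhere }L^q\text{ for all }p<q\le\infty\},$$
$$T_p=L^p\setminus\bigcup_{0<q<p}L^q,\qquad S_p'=S_p\cap T_p,$$
$$\mathcal G=\Big\{f\in\bigcap_{0<q<\infty}L^q: f\text{ is nowhere }L^\infty\Big\}.$$

A *good copy of $\ell_p$* is a subspace of $L^p$ that is linearly isometric to $\ell_p$ and, if $p\ge1$, is the range of a norm-one projection. A set $S$ is *strongly $\mathfrak c$-algebrable* if there are $\mathfrak c$ functions such that every nonzero polynomial without constant term, evaluated at distinct ones among them, is a nonzero element of $S$.

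**Theorem 1.** *In (a), (c), (d) and (e), assume that $\mu$ is atomless and has full support.*

- **(a)** *$S_p\cup\{0\}$ contains a good copy of $\ell_p$.*
- **(b)** *If $\mu$ is infinite and semifinite, then $T_p\cup\{0\}$ contains a good copy of $\ell_p$.*
- **(c)** *If $\mu$ is infinite, then $S_p'\cup\{0\}$ contains a good copy of $\ell_p$.*
- **(d)** *If $\dim L^p\le\mathfrak c$, then $S_p\cup\{0\}$ contains a dense subspace of $L^p$ of dimension $\dim L^p$.*
- **(e)** *$\mathcal G$ is strongly $\mathfrak c$-algebrable.*

This is the main theorem of Głąb, Kaufmann and Pellegrini [5], who also assume outer regularity in (a), (c), (d), (e), and $\sigma$-finiteness in (b).

**A necessary correction to (d).** The condition $\dim L^p\le\mathfrak c$ is absent from the statement in [5]. The proof there uses that $L^p$ is separable and that $X$ has only $\mathfrak c$ Borel sets, and each of these implies the condition. With no restriction at all, (d) is false: Section 3.1 gives a counterexample. The following theorem covers every instance of the original statement that is true.

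**Theorem 2.** *Let $\mu$ be atomless and outer regular, with full support. Then $S_p\cup\{0\}$ contains a dense subspace of $L^p(X)$ of dimension $\dim L^p(X)$ if and only if $\dim L^p(U)=\dim L^p(X)$ for every nonempty open $U$.*

### Previous proofs

Kaufmann and Pellegrini [6] proved (a) for $[0,1]$ and $p\ge1$ using fat Cantor sets.

The general proof in [5] first uses outer regularity to build disjoint nowhere dense sets of positive measure. It subdivides these repeatedly and places on the pieces functions adapted to auxiliary exponents $r_n\downarrow p$. Each basis vector in (a) is then a triple series. Part (b) has a second computation with $r_n\uparrow p$. Part (d) repeats the construction along an almost disjoint family of sets with divergent harmonic sums, and (e) uses another subdivision.

The simplest proof known to us is that of [5] with a shortcut due to Bernal-González and Ordóñez Cabrera [4]. They deduce (d) from (a) by a general criterion for separable metrizable spaces [4, Theorem 2.3(b)]. The algebraic step in (e) has also been made into a general criterion, by Balcerzak, Bartoszewicz and Filipczak [2]. Neither criterion replaces the underlying constructions.

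### What is new

We put one very small set at a time into the $U_n$, returning to each $U_n$ infinitely often. Every generator is then built from a single series with geometric coefficients, and non-integrability is read off from individual terms, for all $q$ at once. This removes the nowhere dense sets, outer regularity, the auxiliary exponents, the nested series and the almost disjoint families. No lineability criterion is invoked.

Section 2 is the complete proof of Theorem 1. The counterexample and Theorem 2, which also appear to be new, are in Section 3 and are not needed for it.

Several ingredients are borrowed. The lemma below is standard measure theory. Series of normalized indicators were used for the non-local problem by Bernal-González [3]. Obtaining density by small perturbations is an idea from [1, 3, 4]. As in [5], we use disjoint supports to obtain $\ell_p$, and rationally independent logarithms to obtain free generators.

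## 2. Proof of Theorem 1

**Lemma.**

1. *If $\mu$ is atomless and $V_1,V_2,\dots$ have positive measure, there are pairwise disjoint sets $E_k\subset V_k$ with $0<\mu(E_k)\le2^{-k^2}$.*
2. *If $\mu$ is semifinite and $\mu(Y)=\infty$, there are pairwise disjoint sets $F_k\subset Y$ with $2^{k^2}\le\mu(F_k)<\infty$.*

*Proof.* (1) By splitting repeatedly and keeping the smaller piece, we find subsets of $V_k$ of arbitrarily small positive measure. So we can choose $A_k\subset V_k$ with $0<\mu(A_k)\le2^{-k^2}$ and $\mu(A_{k+1})\le\mu(A_k)/3$. The sets $E_k=A_k\setminus\bigcup_{j>k}A_j$ are disjoint, and
$$\mu(E_k)\ge\mu(A_k)\big(1-\tfrac13-\tfrac19-\cdots\big)=\tfrac12\mu(A_k)>0.$$

(2) The finite measures of subsets of $Y$ are unbounded. Otherwise their supremum would be attained by a countable union $A$, and $Y\setminus A$ would contradict semifiniteness. Removing a set of finite measure from $Y$ leaves infinite measure, so the $F_k$ can be chosen successively. ∎

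### The construction

Partition $\mathbb N$ into infinite sets $I_{m,n}$ ($m,n\in\mathbb N$), and put $I_m=\bigcup_n I_{m,n}$.

For all parts except (b), apply Lemma (1) with $V_k=U_n$ for $k\in I_{m,n}$. Then:

> $(*)$ For each $m$, every nonempty open set contains $E_k$ for infinitely many $k\in I_m$.

For (b), apply Lemma (2) with $Y=X$. For (c), apply it with $Y=X\setminus\bigcup_kE_k$, which has infinite measure because $\sum_k\mu(E_k)<\infty$. Define
$$u_k=\mu(E_k)^{-1/p}1_{E_k},\qquad v_k=\mu(F_k)^{-1/p}1_{F_k}.$$
These are unit vectors in $L^p$.

**Test.** *Let $f\in L^p$, $m\in\mathbb N$ and $c,t>0$.*

- *If $|f|\ge ct^ku_k$ for all large $k\in I_m$, then $f\in S_p$.*
- *If $|f|\ge ct^kv_k$ for all large $k\in I_m$, then $f\in T_p$.*

*Proof.* Let $U$ be nonempty and open, and let $p<q\le\infty$. By $(*)$, for infinitely many $k$,
$$\|f1_U\|_q\ \ge\ ct^k\mu(E_k)^{1/q-1/p}\ \ge\ ct^k\,2^{k^2|1/p-1/q|}.$$
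The right side tends to infinity, which proves the first claim. For the second, the same inequalities hold with $0<q<p$, $U=X$ and $F_k$ in place of $E_k$. ∎

### Parts (a), (b) and (c)

Let $z_k$ be $u_k$, $v_k$ or $u_k+v_k$, respectively. Let $h_m$ be the function $\sum_{k\in I_m}2^{-k}z_k$, normalized in $L^p$. The sets $H_m=\{h_m>0\}$ are disjoint, so
$$\Big\|\sum_m a_mh_m\Big\|_p^p=\sum_m|a_m|^p .$$
Thus $(a_m)\mapsto f=\sum_m a_mh_m$ embeds $\ell_p$ isometrically in $L^p$. If $a_m\ne0$, then $|f|\ge|a_m|h_m$, and the Test puts $f$ in $S_p$, $T_p$ or $S_p'$, respectively.

For $p\ge1$, put
$$Pf=\sum_m\Big(\int_{H_m}f\,h_m^{p-1}\,d\mu\Big)h_m .$$
By Hölder's inequality, the $m$th coefficient has modulus at most $\|f1_{H_m}\|_p$. Hence $\|Pf\|_p\le\|f\|_p$. Since $Ph_m=h_m$, this is the required projection. ∎

For the other two parts, note that if $t_1>\dots>t_r>0$ and $c_1\ne0$, then
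$$|c_1t_1^k+\dots+c_rt_r^k|\ge\tfrac12|c_1|\,t_1^k\quad\text{for all large }k,\tag{1}$$
because the sum divided by $t_1^k$ tends to $c_1$.

### Part (d)

For $0<t<1$, let
$$\varphi_t=\sum_k t^ku_k .$$
Then $\|\varphi_t\|_p^p=t^p/(1-t^p)$, which tends to $0$ as $t\to0$. By (1) and the Test, every nontrivial linear combination of the $\varphi_t$ lies in $S_p$.

The subspace $B=L^p\cap L^\infty$ is dense in $L^p$, by truncation. It is contained in $L^q$ for all $q>p$, so $B+S_p\subset S_p$. Since $\dim L^p\le\mathfrak c$, we have $|B|\le\mathfrak c$. Choose a map $t\mapsto b_t$ on $(0,1)$ that sends each interval $[2^{-j},2^{1-j})$, $j\in\mathbb N$, onto $B$. Put
$$W=\operatorname{span}\{b_t+\varphi_t:0<t<1\}.$$

Each $b\in B$ equals $b_t$ for arbitrarily small $t$, so $W$ is dense. Every nontrivial combination of the generators lies in $B+S_p\subset S_p$, and in particular is nonzero. Therefore $W\subset S_p\cup\{0\}$ and $\dim W=\mathfrak c=\dim L^p$. ∎

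### Part (e)

For $t>1$, let
$$w_t=\sum_kt^k1_{E_k}.$$
For every $0<q<\infty$ we have $\int w_t^q\,d\mu\le\sum_kt^{qk}2^{-k^2}<\infty$. By (1) and $(*)$, every nontrivial linear combination of the $w_t$ is nowhere $L^\infty$, so it lies in $\mathcal G$.

Choose $\Theta\subset(1,\infty)$ of cardinality $\mathfrak c$ whose logarithms are linearly independent over $\mathbb Q$. Since $w_sw_t=w_{st}$, distinct nonconstant monomials in $(w_\theta)_{\theta\in\Theta}$ are functions $w_t$ with distinct $t>1$. A nonzero polynomial in the $w_\theta$ without constant term is therefore a nontrivial combination of the $w_t$, and so is a nonzero element of $\mathcal G$. ∎

This completes the proof of Theorem 1.

## 3. The exact range of part (d)

We regard $L^p(A)$ as the space of $L^p$ functions vanishing outside $A$. An element of $S_p$ cannot vanish almost everywhere on a nonempty open set $U$. So restriction to $U$ is injective on any subspace $W\subset S_p\cup\{0\}$, and
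$$\dim W\le\dim L^p(U).\tag{2}$$

### 3.1. A counterexample to the unrestricted statement

Let $J=(0,1)$ with Lebesgue measure $\lambda$. Fix a cardinal $\kappa>\mathfrak c$, and let $Y=\{0,1\}^\kappa$ with its regular Haar probability measure $\nu$. On the disjoint union $X=J\sqcup Y$, declare $A\cup C$ open when

- $A$ is open in $J$ and $C$ is open in $Y$, and
- if $C\neq\emptyset$, then $A$ contains some interval $(0,\varepsilon)$.

This is a $T_1$ topology, and the rational open intervals in $J$ form a countable $\pi$-base. The set $J$ is open, and both $J$ and $Y$ inherit their usual topologies. Define the Borel measure
$$\mu(D)=\lambda(D\cap J)+\nu(D\cap Y).$$
It is finite and atomless, and it has full support. It is outer regular because $\lambda$ and $\nu$ are, and adding $(0,\varepsilon)$ to a set increases its measure by at most $\varepsilon$. All the hypotheses stated in [5] for (d) therefore hold.

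By (2) with $U=J$, every subspace $W\subset S_p\cup\{0\}$ has dimension, and hence cardinality, at most $\mathfrak c$. On the other hand, any two of the $\kappa$ coordinate functions of $Y$, extended by zero, satisfy $\|f-g\|_p^p=1/2$. Thus every dense subset of $L^p(X)$ has at least $\kappa$ elements, and $\dim L^p(X)\ge\kappa$. So $W$ is neither dense nor of maximal dimension.

### 3.2. Proof of Theorem 2

Necessity follows from (2).

For sufficiency, let $\kappa=\dim L^p(X)$. The functions $\varphi_t$ of Section 2 are linearly independent, so $\kappa\ge\mathfrak c$ and $|L^p(X)|=\kappa$. We construct $\kappa$ functions to take their place. Step 1 is the elementary exhaustion argument familiar from Maharam's classification of measure algebras, and Step 2 is F. Riesz's lemma.

Each $U_n$ contains a set of finite positive measure, which by outer regularity lies in an open set of finite measure. Intersecting $U_n$ with that open set, we may assume $\mu(U_n)<\infty$. Partition $\mathbb N$ into infinite sets $K_n$, $n\in\mathbb N$.

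**Step 1: the sets.** For $\mu(A)>0$, let $d(A)$ be the least cardinality of a dense subset of $L^p(A)$. This is an infinite cardinal, it is monotone in $A$, and $d(A\cup A')=\max\{d(A),d(A')\}$.

Call a set $A$ of positive measure *homogeneous* if $d(E)=d(A)$ for all $E\subset A$ of positive measure. Every set of positive measure contains a homogeneous set: take a subset of positive measure with least $d$. A maximal disjoint family of homogeneous subsets of $U_n$ is countable, and by maximality it covers $U_n$ up to a null set. List it as $A_{n,1},A_{n,2},\dots$, with repetitions if it is finite.

For $k\in K_n$, put $G_k=A_{n,1}\cup\dots\cup A_{n,k}$, and let $V_k$ be one of these $k$ sets with $d(V_k)=d(G_k)$. Lemma (1) gives new disjoint sets $E_k\subset V_k$ with $0<\mu(E_k)\le2^{-k^2}$. By homogeneity,
$$d_k:=d(E_k)=d(G_k).$$
Fix a dense family $(y_{k,\xi})_{\xi<d_k}$ in $L^p(G_k)$.

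**Step 2: the unit vectors.** By transfinite recursion, choose unit vectors $u_{k,\xi}\in L^p(E_k)$, $\xi<d_k$, such that $\|u_{k,\xi}-z\|_p\ge1/2$ for all $z$ in
$$M=\overline{\operatorname{span}}\{u_{k,\eta}:\eta<\xi\}.$$

To see that this is possible, note first that $M\ne L^p(E_k)$. For finite $\xi$, this holds because $L^p(E_k)$ is infinite-dimensional. For infinite $\xi$, it holds because $M$ has a dense subset of cardinality $|\xi|<d_k$. Now take $x\in L^p(E_k)\setminus M$, choose $z_0\in M$ with $\|x-z_0\|_p\le2\inf_{z\in M}\|x-z\|_p$, and normalize $x-z_0$. This works for $p<1$ as well.

If $\xi_1,\dots,\xi_r$ are distinct, then considering the largest of them gives
$$\Big\|\sum_i c_iu_{k,\xi_i}\Big\|_p\ge\tfrac12\min_i|c_i|.\tag{3}$$

**Step 3: the functions.** By hypothesis, for each $n$ we can choose distinct elements $x_{n,\alpha}\in L^p(U_n)$, $\alpha<\kappa$. For $k\in K_n$, choose $\xi(k,\alpha)<d_k$ with
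$$\|y_{k,\xi(k,\alpha)}-x_{n,\alpha}1_{G_k}\|_p<1/k .$$
Then $y_{k,\xi(k,\alpha)}\to x_{n,\alpha}$ as $k\to\infty$ in $K_n$. Consequently, if $\alpha\ne\beta$, then $\xi(k,\alpha)\ne\xi(k,\beta)$ for all large $k\in K_n$. Define
$$\psi_\alpha=\sum_k2^{-k}u_{k,\xi(k,\alpha)} .$$
All the $\psi_\alpha$ have the same finite $L^p$ norm.

Let $f=\sum_{i=1}^r c_i\psi_{\alpha_i}$, with distinct $\alpha_i$ and nonzero $c_i$. Fix $n$ and $p<q\le\infty$. For all large $k\in K_n$, Hölder's inequality and (3) give
$$\|f1_{U_n}\|_q\ \ge\ \mu(E_k)^{1/q-1/p}\|f1_{E_k}\|_p\ \ge\ 2^{k^2(1/p-1/q)-k-1}\min_i|c_i| .$$
The right side tends to infinity, so $f\in S_p$.

**Step 4: density.** As before, let $B=L^p\cap L^\infty$. Choose a surjection $\alpha\mapsto(b_\alpha,j_\alpha)$ from $\kappa$ onto $B\times\mathbb N$. The vectors $b_\alpha+\psi_\alpha/j_\alpha$ form a dense subset of $L^p$. Their nontrivial combinations lie in $B+S_p\subset S_p$. They therefore span a dense subspace of dimension $\kappa$ contained in $S_p\cup\{0\}$. ∎
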